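# On approximating directed trees with many leaves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Daligault and Thomassé gave a factor 92 approximation algorithm for finding a spanning directed tree with the maximum number of leaves, and asked for a small constant. We give a randomized factor $3+\varepsilon$ algorithm. Our main tool is an approximate min-max theorem for completing an arbitrary vertex set into a connected dominating set of a digraph.

We also determine the approximation threshold of the complementary problem, in which the internal vertices are minimized. We obtain the ratio $\ln\Delta+6$ in digraphs of maximum outdegree $\Delta$, and $(1+\varepsilon)\ln n+O_\varepsilon(1)$ with vertex weights. The latter gives the optimal leading constant for Directed Steiner Tree in quasi-bipartite digraphs.

## 1 Introduction

An *outbranching* of a digraph is a spanning tree whose arcs point away from its root. We study the following problem.

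**Rooted Maximum Leaf Outbranching**

**Input:** A digraph $D$ and a vertex $r$ from which every vertex is reachable.

**Output:** An outbranching rooted at $r$ with as many leaves as possible.

The internal vertices of an outbranching form a connected dominating set, which serves as a backbone for broadcasting from $r$. Maximizing the leaves and minimizing the backbone have the same optimal solutions, but they behave differently under approximation.

In undirected graphs, Solis-Oba [17] approximates the number of leaves within a factor 2. Zhang and Zhang [20] recently obtained a factor slightly below $3/2$. For acyclic digraphs, a factor $4/3$ is known [16]. For general digraphs, Drescher and Vetta [6] obtained $O(\sqrt{OPT})$, and Daligault and Thomassé [4] obtained 92. To our knowledge this is still the best published ratio. Improving it is posed as a problem in [4] and again in [8]. **We obtain the factor $3+\varepsilon$** (Theorem 3).

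For the backbone, Guha and Khuller obtained in undirected graphs the ratio $\ln\Delta+O(1)$ [11], and $(1.35+\varepsilon)\ln n$ with weights [12]. In digraphs, the known ratios are about $\frac32\ln n$ without weights [15] and $2\ln n$ with weights [3]. **We bring the leading constant down to 1 in both cases** (Corollary 2 and Theorem 4). This is optimal unless P = NP [5, 18].

The difficulty in digraphs is that a good partial solution may be expensive to reach from the root. Bonsma and Dorn [2] showed that, when every arc lies in some outbranching, an out-tree can be converted into an outbranching at the price of a factor 3. We convert objects which need not be connected at all. Let every vertex choose an in-neighbour as its parent. If this creates few cycles and the digraph has no cutvertex, then almost half of the leaves can be kept.

To choose the parents, we adapt the method of Zhang and Zhang [20]. The linear program over small trees, its rounding by exponential clocks, the way of counting cycles, and the constant $2/3$ all come from their undirected algorithm. We give our own proofs of the estimates needed here.

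Section 2 contains the min-max theorem and its first consequences. Section 3 reduces the input and cuts an optimal tree into small pieces. Section 4 gives the factor $3+\varepsilon$ algorithm, and Section 5 treats weighted backbones.

## 2 Combinatorial Bounds

A *rooted digraph* is a loopless digraph $D$ with vertex set $V$, $|V|=n\ge2$, and a root $r$ of indegree 0 from which every vertex is reachable. We write $maxleaf(D)$ for the largest number of leaves in an outbranching. An arc *enters* a set $S$ if its head is in $S$ and its tail is not. The set of tails of such arcs is $N^-(S)$.

For $I\subseteq V-r$, let $D_I$ be the spanning subdigraph formed by the arcs with tail in $I+r$. We call $I$ a *connected dominating set* if every vertex is reachable from $r$ in $D_I$. In that case, any outbranching of $D_I$ has at least $n-1-|I|$ leaves. Hence the smallest such set has size $n-1-maxleaf(D)$.

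A *source* of $I$ is a strong component of $D_I$, other than $\{r\}$, which no arc of $D_I$ enters. Let $s(I)$ be the number of sources. Thus $I$ is a connected dominating set exactly when $s(I)=0$.

A *cut* is a set $C\subseteq V-r$ such that some vertex of $D-C$ is not reachable from $r$ in $D-C$. If $S\subseteq V-r$ is nonempty and $r\notin N^-(S)$, then $N^-(S)$ is a cut. We say that $D$ is *$\kappa$-connected* if every cut has at least $\kappa$ vertices.

A *cut cover* is a function $\zeta:V-r\to\mathbb R_{\ge0}$ with $\zeta(C)\ge1$ for every cut $C$. We will use two examples:

- the indicator function of a connected dominating set;
- the constant function $1/\kappa$, when $D$ is $\kappa$-connected.

The next lemma is a form of the results of Edmonds [7] and Fulkerson [10]. We include the proof because part (b) is needed for all sets $R$ simultaneously.

**Lemma 1.** *Give nonnegative costs to the arcs of a rooted digraph, possibly with parallel arcs. For $R\subseteq V-r$, let $g(R)$ be the minimum cost of an arc set through which every vertex is reachable from $R+r$. There is a laminar family $\mathcal L$ of nonempty subsets of $V-r$, with weights $y_S>0$ that are integral if the costs are, such that:*

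*(a) the total weight of the sets entered by an arc is at most its cost;*

*(b) $g(R)=\sum_{S\in\mathcal L,\ S\cap R=\emptyset}y_S$ for every $R$.*

*Proof:* We use induction on $n$. For $v\ne r$, let $y_{\{v\}}$ be the least cost of an in-arc of $v$, and subtract it from the costs of all in-arcs of $v$. A minimal feasible arc set for $R$ has one in-arc at each vertex outside $R+r$, and no other arc. So $g(R)$ decreases by exactly $\sum_{v\notin R+r}y_{\{v\}}$.

Choose an in-arc of cost 0 at each $v\neq r$. If these arcs form an outbranching, the new function $g$ is zero and we are done. Otherwise they contain a cycle. Contracting this cycle does not change the new value $g(R)$, when $R$ is replaced by its image. Apply induction, expand the resulting sets, and add the singletons. Finally, merge equal sets and discard those of weight 0. $\square$

**Theorem 1.** *Given $I\subseteq V-r$, one can find in polynomial time a set $J$ such that $I\cup J$ is a connected dominating set and $D$ has at least $|J|-2s(I)$ pairwise disjoint cuts avoiding $I$. In particular, for every cut cover $\zeta$,*
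$$|J|\le \zeta(V-r-I)+2s(I).$$

*Proof:* Give cost 0 to the arcs of $D_I$ and cost 1 to the others. Compute an outbranching of minimum cost $h$, and let $J$ be the set of tails of its arcs of cost 1. Then $I\cup J$ is a connected dominating set and $|J|\le h$.

Apply Lemma 1. Every member of $\mathcal L$ is entered by some arc, so all weights equal 1 and $|\mathcal L|=h$. Moreover, no arc enters two members, and no arc of $D_I$ enters any. Each member therefore contains a source of $I$, so $\mathcal L$ has at most $s(I)$ minimal members.

View $\mathcal L\cup\{V\}$ as a tree under inclusion. A member of $\mathcal L$ is an *only child* if its parent has no other child. In a rooted tree with $p$ leaves, at most $2(p-1)$ nodes have a sibling. Hence there are at least $h-2s(I)$ only children.

Let $S$ be an only child with parent $P$. The set $N^-(S)$ avoids $I+r$, so it is a cut. It is contained in $P\setminus S$, since otherwise an arc would enter both $S$ and $P$. Now $P\setminus S$ consists of the vertices for which $P$ is the smallest node of the tree containing them. Distinct only children have distinct parents, so they give disjoint cuts. $\square$

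A *parent function* $\pi$ assigns an in-neighbour $\pi(v)$ to every $v\ne r$. Its *leaves* are the vertices of $V-r$ outside its image. Its *cycles* are the directed cycles formed by the arcs $(\pi(v),v)$. They are vertex-disjoint.

**Corollary 1.** *Let $D$ be $\kappa$-connected. From a parent function with $\ell$ leaves and $c$ cycles, one can construct in polynomial time an outbranching with at least $(1-1/\kappa)\ell-2c$ leaves.*

*Proof:* Let $I$ be the image of $\pi$, without $r$. Every source of $I$ is closed under $\pi$, and so contains a cycle of $\pi$. Thus $s(I)\le c$. Apply Theorem 1 with $\zeta=1/\kappa$. $\square$

The factor $1-1/\kappa$ cannot be improved. Take $\kappa$ internally disjoint paths from $r$ to a vertex $w$, each with $m$ interior vertices, and add arcs from $w$ to all these interior vertices. This digraph is $\kappa$-connected. It has a parent function with $\kappa m-1$ leaves and one cycle, while every outbranching contains one of the paths entirely.

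**Theorem 2.** *Let $k=s(\emptyset)$. One can find in polynomial time a connected dominating set of size at most*
$$t\,\bigl(\max\{0,\ln(k/t)\}+6\bigr)$$
*for every cut cover $\zeta$ of total weight $t>0$.*

*Proof:* If $k=0$, take the empty set. Otherwise $D$ has a cut, so $t\ge1$. Starting from $I=\emptyset$, repeatedly add a vertex with arcs entering the largest number of sources, until none remains. Complete each intermediate set by Theorem 1, and return the best result.

Suppose that $I$ has $s>0$ sources. Each source $S$ satisfies $\zeta(N^-(S))\ge1$. By averaging, the chosen vertex $u$ has arcs entering at least $s/t$ sources. A source of $I+u$ either contains $u$, or is a source of $I$ entered by no arc from $u$. Therefore
$$s(I+u)-t\le(s-t)(1-1/t).$$
After at most $j=\lceil t\max\{0,\ln(k/t)\}\rceil$ steps, at most $2t$ sources remain. Theorem 1 then gives a solution of size at most $j+5t$. $\square$

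**Corollary 2.** *If the vertices other than $r$ have outdegree at most $\Delta\geq1$, a smallest connected dominating set can be approximated within $\ln\Delta+6$. Every $\kappa$-connected rooted digraph has an outbranching with at least*
$$(n-1)\Bigl(1-\frac{\ln\kappa+6}{\kappa}\Bigr)$$
*leaves.*

*Proof:* The sources of $\emptyset$ are the vertices of $V-r$ which are not outneighbours of $r$. For the first claim, let $\zeta$ be the indicator of an optimal solution, so that $k\le\Delta t$. For the second, take $\zeta=1/\kappa$, so that $k\le\kappa t$. $\square$

Both statements are asymptotically tight. Represent a Set Cover instance by arcs from $r$ to the sets and from each set to its elements. Then the ratio $\ln\Delta-O(\ln\ln\Delta)$ is NP-hard to achieve [18].

For the second statement, Alon [1] constructed $\kappa$-uniform hypergraphs with $p$ vertices, $m$ edges and transversal number $(1-o(1))(p+m)\ln\kappa/\kappa$. Adding arcs from $r$ to the vertices, and from each vertex to the edges containing it, gives a $\kappa$-connected digraph which matches the bound.

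## 3 Reduction Rules

We use two reductions from [4].

1. If $y$ is an outneighbour of $r$, delete every arc $(v,y)$ with $v\ne r$.
2. If $\{w\}$ is a cut, delete $w$ and add an arc $(v,v')$ for all distinct $v\in N^-(w)$ and $v'\in N^+(w)$.

**Lemma 2.** *These rules preserve $maxleaf$. An outbranching of the reduced digraph lifts in polynomial time to an outbranching of the original one with at least as many leaves.*

*Proof:* Rule 1 changes neither the connected dominating sets nor the cuts.

For Rule 2, every connected dominating set of $D$ contains $w$. Let $D'$ be the new digraph and let $I\subseteq V-r-w$. A vertex other than $w$ is reachable from $r$ in $D'_I$ exactly when it is reachable in $D_{I+w}$. Some vertex is reachable in $D$ only through $w$. Hence $I$ is a connected dominating set of $D'$ exactly when $I+w$ is one of $D$. Both $n$ and the size of the solution change by one. $\square$

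A digraph is *reduced* if neither rule changes it. The case $n=2$ is trivial, so assume $n\ge3$. A reduced digraph is then 2-connected, and its root has outdegree at least 2.

A vertex $v\neq r$ is *non special* if it has exactly two in-neighbours and both are also outneighbours of $v$. Otherwise it is *special*. We need the following consequence of Theorems 1 and 2 of [4].

**Lemma 3** (Daligault and Thomassé). *A reduced digraph $D$ has at most $30\,maxleaf(D)$ special vertices.*

Fix an integer $K\ge2$. The *key vertices* of an out-tree in $D$ are its root, its leaves, and the special vertices of $D$ that it contains. A *piece* is an out-tree in $D$ with at least one arc and at most $2K$ key vertices. A piece *covers* all its vertices except its root. It is *floating* if its root is not $r$.

**Lemma 4.** *The pieces of a reduced digraph can be listed in time $n^{O(K)}$. The arcs of an optimal outbranching can be partitioned into pieces, of which at most $31\,maxleaf(D)/(K-1)$ are floating.*

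*Proof:* Record the key vertices of a piece, together with their parents and grandparents when these exist. We claim that these $O(K)$ vertices determine the piece, by walking up from its leaves.

Suppose that the walk reaches a non-key vertex $v$ from a child $w$. If $w$ is a key vertex, the parent of $v$ has been recorded. Otherwise $w$ is non special, so $(w,v)$ is an arc. Since $v$ is non special too, its parent is its unique in-neighbour other than $w$. This proves the first statement.

In an optimal outbranching, mark the leaves and the special vertices. By Lemma 3, there are at most $31\,maxleaf(D)$ marks. While some vertex has at least $K$ marked proper descendants, take a deepest such vertex $u$. The subtree of each child of $u$ contains at most $K$ marks. We can therefore choose some of these subtrees containing between $K$ and $2K-1$ marks in total. Remove them, as a piece rooted at $u$, and mark $u$.

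The leaves of the remaining tree stay marked, and each step decreases the number of marks by at least $K-1$. The final tree, if it has an arc, is a piece rooted at $r$. $\square$

## 4 Approximation

This section proves the main result.

**Theorem 3.** *For every fixed $\varepsilon>0$, Rooted Maximum Leaf Outbranching has a randomized polynomial-time factor $3+\varepsilon$ approximation algorithm. On $\kappa$-connected digraphs with $\kappa\ge2$, the factor is $\frac{3\kappa}{2(\kappa-1)}+\varepsilon$.*

By Lemma 2, we may assume that $D$ is reduced and $\kappa$-connected, with $\kappa\ge2$. If the input was already $\kappa$-connected, only Rule 1 applies, and it preserves the cuts. Put $\theta=1-1/\kappa$ and $\Lambda=\lceil1+\ln 2K\rceil$.

Introduce a variable $x_P\ge0$ for each piece $P$. For a vertex $u$, let
$$z_u=\sum_{P:\ u\text{ has a child in }P}x_P,\qquad d_u=\sum_P x_P\,d_P^+(u),$$
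where $d_P^+(u)$ is the number of children of $u$ in $P$. The algorithm has three steps.

1. Solve the linear program
$$\begin{aligned}\text{maximize}\quad& \mathrm{val}(x)=\frac{2\theta}{3}\sum_{u\ne r}(1-z_u)-2\Lambda\sum_{P\text{ floating}}x_P\\ \text{subject to}\quad&\sum_{P\text{ covers }v}x_P=1\qquad(v\ne r).\end{aligned}$$
2. Give each piece with $x_P>0$ an independent clock, which rings at an exponential time of rate $x_P$. Each $v\ne r$ takes as $\pi(v)$ its parent in the first piece to ring among those covering it.
3. Apply Corollary 1 to $\pi$.

Only the order of the clocks matters. It can be generated by sampling the pieces without replacement, proportionally to $x$. The constraints imply that each vertex is still uncovered at time $t$ with probability $e^{-t}$.

**Lemma 5.** *The expected number of cycles of $\pi$ is at most $\Lambda\sum_{P\text{ floating}}x_P$.*

*Proof:* Suppose that $v$ takes its parent from $P$, and that this parent is not the root of $P$. Then $\pi(v)$ is covered no later than $v$. If this held all along a cycle, all its vertices would be covered at the same time. Almost surely they would then take their parents from the same piece, which is impossible in a tree.

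So each cycle contains the root of a floating piece $P$, together with a child of that root whose first piece is $P$. Distinct cycles give distinct pieces.

The root of $P$ has at most $2K$ children. The probability that $P$ is the first piece of one of them is therefore at most
$$x_P\int_0^\infty\min\{1,2Ke^{-t}\}\,dt=x_P(1+\ln2K).\qquad\square$$

We now estimate the probability that a fixed vertex $u\ne r$ is a leaf. Let $m_v$ be the total weight of the pieces containing the arc $(u,v)$.

For $U\subseteq V-r$, let $A(U)$ be the set of pieces in which $u$ has a child in $U$. Let $z(U)$ be their total weight, and let $d(U)=\sum_{v\in U}m_v$. Note that $d(U)\ge z(U)$. Finally, let $q(U)$ be the probability that no vertex of $U$ chooses $u$ as its parent.

**Lemma 6.** *Write $z=z(U)$ and $d=d(U)$, and assume $0<z<1$. If $\xi$ is exponential with rate $z$, then*
$$q(U)\ \ge\ \mathbb E\Bigl[\bigl(1-e^{-(1-z)\xi}\bigr)^{d/z}\Bigr]\ \ge\ (1-z)^{d/z}.$$

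*Proof:* The second inequality is Jensen's, since $d/z\ge1$ and $\mathbb E\,e^{-(1-z)\xi}=z$. We prove the first by induction on $|U|$.

Put $A=A(U)$ and $\gamma=-\ln(1-z)/z$. This expression increases with $z$. So the induction hypothesis gives
$$q(U')\ge e^{-\gamma d(U')}\qquad\text{for every }U'\subsetneq U.\tag{1}$$
When $z(U')=0$, this holds because $q(U')=1$.

For $v\in U$, let $\delta_v\in[0,z]$ be the weight of the pieces of $A$ which do not cover $v$. The pieces outside $A$ cover $v$ at total rate $\beta_v=1-z+\delta_v$.

Let $P$ be the first piece of $A$ to ring, and let $\xi$ be its ringing time. Then $\xi$ is exponential with rate $z$, the piece $P$ is drawn with probability $x_P/z$, and both are independent of each other and of the clocks outside $A$.

Condition on $\xi=t$ and on $P$. Let $C_P\neq\emptyset$ be the set of children of $u$ in $P$ that belong to $U$. Let $U_P$ be the set of vertices of $U$ which $P$ does not cover. Let $X_v$ indicate that no piece outside $A$ has covered $v$ by time $t$, and put $p_v=\mathbb E X_v=e^{-\beta_vt}$.

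No vertex of $U$ has chosen $u$ up to and including time $t$ exactly when $X_v=0$ for all $v\in C_P$. The vertices of $U$ still uncovered then form the set
$$U'=\{v\in U_P:X_v=1\}\subsetneq U.$$
No piece covering a vertex of $U'$ has rung. By memorylessness, the probability that none of these vertices chooses $u$ later is $q(U')$. By (1), the conditional probability of success is at least
$$\mathbb E\Bigl[\prod_{v\in C_P}(1-X_v)\cdot\exp\Bigl(-\gamma\sum_{v\in U_P}m_vX_v\Bigr)\Bigr].$$

Each factor is a nonnegative increasing function of the set of pieces outside $A$ that have rung by time $t$. Harris' inequality [13] states that increasing functions of independent variables are nonnegatively correlated. Together with Jensen's inequality, it bounds the last expression below by
$$\exp\Bigl(\sum_{v\in C_P}\ln(1-p_v)-\gamma\sum_{v\in U_P}m_vp_v\Bigr).$$

Now average over $P$. We have $\Pr[v\in C_P]=m_v/z$ and $\Pr[v\in U_P]=\delta_v/z$. By Jensen's inequality again, the probability of success given $\xi=t$ is at least
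$$\exp\Bigl(\sum_{v\in U}\frac{m_v}{z}\bigl[\ln(1-p_v)-\gamma\delta_vp_v\bigr]\Bigr).\tag{2}$$

Finally, using $1-e^{-bt}\le bt$,
$$\ln(1-p_v)-\ln\bigl(1-e^{-(1-z)t}\bigr)=\int_{1-z}^{\beta_v}\frac{te^{-bt}}{1-e^{-bt}}\,db\ \ge\ p_v\ln\Bigl(1+\frac{\delta_v}{1-z}\Bigr)\ \ge\ \gamma\delta_vp_v.$$
The last step holds because the logarithm is concave in $\delta_v$, and equality holds at $\delta_v=0$ and at $\delta_v=z$. Thus (2) is at least $(1-e^{-(1-z)t})^{d/z}$, as required. $\square$

**Lemma 7.** *A vertex $u\ne r$ is a leaf of $\pi$ with probability at least $\frac23(1-z_u)+\frac29(1-d_u)$.*

*Proof:* Write $z=z_u$ and $d=d_u$. The claimed bound equals $\frac89(1-z)-\frac29(d-z)$. It is immediate if $z=0$ or $z\ge1$.

Otherwise, put $a=z/(1-z)$ and $b=d/z-1\ge0$. The variable $e^{-(1-z)\xi}$ has density $ap^{a-1}$ on $(0,1)$. Lemma 6, applied to $U=V-r$, gives the lower bound
$$\int_0^1ap^{a-1}(1-p)^{b+1}dp=(1-z)\frac{\Gamma(a+2)\Gamma(b+2)}{\Gamma(a+b+2)}=(1-z)\prod_{j\ge2}\Bigl(1+\frac{ab}{j(j+a+b)}\Bigr)^{-1}.$$
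The last equality is Euler's product formula for $\Gamma$.

Let $y=\sqrt{ab}$, so that $y^2=(d-z)/(1-z)$. Since $a+b\ge2y$, the bound is at least $(1-z)/G(y)$, where
$$G(y)=\prod_{j\ge2}\frac{(j+y)^2}{j(j+2y)}.$$
It remains to show that $1/G(y)\ge\frac29(4-y^2)$. This is clear for $y\ge2$. For $0\le y<2$,
$$\frac{\mathrm d}{\mathrm dy}\ln\bigl((4-y^2)G(y)\bigr)=2y\Bigl[\sum_{j\ge2}\frac1{(j+y)(j+2y)}-\frac1{4-y^2}\Bigr].$$
The bracket is decreasing and vanishes at $y=1$. The product $G(1)$ telescopes to $3/2$. Hence $(4-y^2)G(y)\le3G(1)=9/2$. $\square$

*Proof of Theorem 3:* The constraints give $\sum_{u\in V}d_u=n-1$, so $\sum_{u\ne r}(1-d_u)=d_r\ge0$. By Lemma 7, the expected number of leaves of $\pi$ is at least $\frac23\sum_{u\ne r}(1-z_u)$. By Lemma 5 and Corollary 1, the output has at least $\mathrm{val}(x)$ leaves in expectation.

Let $L=maxleaf(D)$. Give weight 1 to the pieces of the partition in Lemma 4. This is a feasible solution, with $m\le31L/(K-1)$ floating pieces.

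In this solution, each leaf $u$ of the optimal tree has $z_u=0$. For every other $u\neq r$, the value $z_u$ is at most one plus the number of pieces rooted at $u$. So $\sum_{u\ne r}(1-z_u)\ge L-m$. The optimum of the program is therefore at least
$$\frac{2\theta}{3}(L-m)-2\Lambda m\ \ge\ \Bigl(\frac{2\theta}{3}-\frac{31(2\Lambda+1)}{K-1}\Bigr)L.$$
The error term is $O(\log K/K)$, and $2\theta/3\ge1/3$. Taking $K$ large enough proves the theorem in expectation, with running time $n^{O(K)}$.

The output never has more than $L$ leaves. By Markov's inequality, keeping the best of $O(\varepsilon^{-1}\log n)$ independent roundings gives the guarantee with high probability, after rescaling $\varepsilon$. $\square$

## 5 Weighted Backbones

Give each $u\ne r$ a rational weight $w_u\ge0$, and let $OPT$ be the minimum weight of a connected dominating set. Let $I_0$ be the set of vertices of weight 0, and put $k=s(I_0)<n$. We assume $k\ge1$, since otherwise $I_0$ is optimal.

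As in Theorem 2, we reduce the number of sources and leave the connections to a minimum cost outbranching. Such an outbranching pays for a vertex once per child. So the vertices which branch a lot, or are expensive, must be selected separately. By Lemma 1(b), this selection is a coverage problem, to which we apply Zelikovsky's relative greedy method [19].

**Theorem 4.** *For every $\varepsilon>0$, there is a deterministic polynomial-time algorithm which finds a connected dominating set of weight at most $\bigl((1+\varepsilon)\ln k+O_\varepsilon(1)\bigr)OPT$.*

*Proof:* Fix a large integer $M$. Constants hidden by $O(\cdot)$ below are absolute.

We may assume that we know a number $W$ with $OPT\le W\le(1+1/M)OPT$. Indeed, $OPT$ lies between $w_u$ and $nw_u$ for some $u$, so polynomially many guesses suffice. We discard the runs which fail and return the best solution found.

Fix an optimal set $I^*$ and an outbranching $T^*$ of $D_{I^*}$. Start with $I=I_0$. While $s=s(I)\ge M$, perform the following round.

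**The round.** Give cost 0 to the arcs of $D_I$, and cost $w_u$ to every other arc with tail $u$. For a target value $\Phi$, add an *extra arc* of cost $M\Phi/s$ from $r$ to each other vertex.

For $J\subseteq V-r$, let $f(J)=g(R_J)$, where $R_J$ is the set of all outneighbours of vertices of $J$ and $g$ is as in Lemma 1. One extra arc per source shows that $f(\emptyset)\le M\Phi$.

Give each vertex the *price* $c_u=w_u+MW/s$, and put $B=(1+2/M)W$. Start with $J=\emptyset$. While $f(J)>\Phi$, add a vertex $u$ with $w_u\le W$ which maximizes $(f(J)-f(J+u))/c_u$. The attempt *succeeds* if it reaches $f(J)\le\Phi$ with
$$c(J)\le B\ln(M\Phi/W)+2W.\tag{3}$$

First try $\Phi=4W$. If this fails, try $\Phi=(M^2+3)W$. Upon success, add to $I$ the set $J$ and the tails, other than $r$, of an arc set attaining $f(J)$.

**Cost and progress.** The added weight is at most $c(J)+\Phi$. This is $(\ln M+O(1))W$ for the first target and $O(M^2)W$ for the second.

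In the new digraph $D_I$, every vertex is reachable from $r$, from $J$, or from the head of one of the extra arcs used. At most $s/M$ extra arcs are used. By (3), the number of sources is now at most
$$|J|+\frac sM\le\frac{s\,c(J)}{MW}+\frac sM=O\Bigl(\frac{\ln M}{M}\Bigr)s.$$
Thus each round divides $s$ by at least some $Q=\Omega(M/\ln M)$. For large $M$, we may take $\sqrt M\le Q\le M$.

**When an attempt succeeds.** Choose one vertex in each source. Let $T$ be the union of the paths of $T^*$ from $r$ to these vertices, and let $e_u$ be the outdegree of $u$ in $T$. Since $T$ has at most $s$ leaves,
$$\sum_u\max\{0,e_u-1\}<s.$$

Let $H$ consist of the vertices $u\in I^*\setminus I$ with $e_u>M^2$ or $w_u>M^2W/s$. Then $|H|\le2s/M^2$, and hence $c(H)\le B$.

Call $u\in I^*$ *medium* if $W/s<w_u\le M^2W/s$, and let $W_{\rm med}$ be the total weight of the medium vertices. The arcs of $T$ with tail outside $H$, together with the arcs of $D_I$, make every vertex reachable from $R_H+r$. Therefore
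$$f(H)\le\sum_{u\notin H\cup I\cup\{r\}}w_ue_u\le 2W+M^2W_{\rm med}.\tag{4}$$
Here the first child of each vertex accounts for at most $W$ in total. The further children of vertices of weight at most $W/s$ account for at most $W$. The remaining terms come from medium vertices with $e_u\le M^2$.

We claim that the attempt succeeds whenever $f(H)\le\Phi-W$. By Lemma 1(b), $f(J)$ is the total weight of the members of a fixed family which $R_J$ misses. Consequently
$$\sum_{u\in H}\bigl(f(J)-f(J+u)\bigr)\ge f(J)-f(H).$$
So the greedy choice $u$ multiplies the gap $f(J)-f(H)$ by at most $1-c_u/B\le e^{-c_u/B}$. The gap is initially at most $M\Phi$, and it exceeds $W$ before every step. The total price before the last step is thus at most $B\ln(M\Phi/W)$. The last step has price at most $2W$, because $s\ge M$. This proves the claim.

By (4), the second attempt always succeeds, and the first succeeds whenever $W_{\rm med}\le W/M^2$.

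**Total weight.** There are at most $\ln k/\ln Q$ rounds. Since $s$ drops by a factor at least $\sqrt M$ in each round, a given vertex is medium in at most four rounds. The values $W_{\rm med}$ therefore sum to at most $4W$, and at most $4M^2$ rounds use the second target.

Once $s<M$, we add the internal vertices of a minimum cost outbranching, without extra arcs. The tree $T$ shows that this costs at most $sW<MW$. The total weight is at most
$$\Bigl(\frac{\ln M+O(1)}{\ln M-\ln\ln M-O(1)}\,\ln k+O(M^4)\Bigr)W.$$
Taking $M$ large enough in terms of $\varepsilon$ completes the proof. $\square$

In Directed Steiner Tree, we seek a cheapest arc set connecting $r$ to $k$ given terminals. An instance is *quasi-bipartite* if every arc has an end which is a terminal or the root. Logarithmic approximations for this case were given in [14] and [9], the latter with ratio $2(1+\frac12+\dots+\frac1k)$.

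**Corollary 3.** *Quasi-bipartite Directed Steiner Tree can be approximated within $(1+\varepsilon)\ln k+O_\varepsilon(1)$.*

*Proof:* Delete the arcs entering $r$ and the vertices not reachable from $r$. Build a new digraph containing $r$ and the terminals, the latter with weight 0, as follows.

- For each arc $e=(v,v')$ whose tail is a terminal or $r$, create a vertex $[e]$, weighted by the cost of $e$, and an arc from $v$ to $[e]$.
- If $v'$ is a terminal, add an arc from $[e]$ to $v'$.
- Otherwise, for each arc $e'=(v',v'')$, create a vertex $[e,e']$, weighted by the cost of $e'$. Add the arcs $[e]\to[e,e']$, $[e,e']\to v''$ and $v''\to[e,e']$.

Every new vertex is an outneighbour of a terminal or of $r$, so $s(I_0)\le k$. A Steiner arborescence gives a connected dominating set of the same weight.

Conversely, a simple path from $r$ to a terminal cannot use an arc $v''\to[e,e']$, since it would have to return to $v''$. So a connected dominating set gives a Steiner solution of no greater cost. Apply Theorem 4. $\square$

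Theorem 4 and Corollary 3 both contain Set Cover on $k$ elements as a special case. Hence neither ratio can be improved to $(1-\varepsilon)\ln k$ unless P = NP [5].

## 6 Conclusion

For the minimization form of the problem, the leading term of the best approximation ratio in digraphs is that of Set Cover, with or without weights. For the number of leaves, the factor 92 of [4] becomes $3+\varepsilon$.

A gap with undirected graphs remains. We reach the factor $2+\varepsilon$ for 4-connected digraphs, but not in general. Our algorithm loses $3/2$ when choosing the parents and 2 when connecting them to the root, and the second loss is unavoidable in Corollary 1. Reaching the factor 2 may require choosing the parents and the connecting paths together.
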